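# A Sylow theorem for two primes and a reduction theorem for largest π-subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A π-subgroup of a finite group is called *largest* if no π-subgroup has greater order. We determine all pairs of primes $p<q$ for which the largest $\{p,q\}$-subgroups are conjugate in every finite group. They are the pairs with $q>2p+1$, apart from $\{3,13\}$ and the pairs $\{2,q\}$ with $q$ a Fermat or Mersenne prime. For a set π of odd primes, we prove that largest π-subgroups always intersect normal subgroups in largest π-subgroups, and map onto largest π-subgroups of quotients, if and only if $\{3,13\}\not\subseteq\pi$.

## 1. Introduction

### 1.1. Largest π-subgroups and theorems of Sylow type

All groups other than algebraic groups are finite, and π is a set of primes.

Sylow subgroups are conjugate, and they pass to normal subgroups and to quotients. Wielandt's program [Wi] asks how much of this survives for the subgroups that are maximal by inclusion in a class $\mathfrak X$ closed under subgroups, quotients and extensions.

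Guo, Revin and Vdovin [GRV] proved that a normal subgroup $N$ can always be factored out in the search for $\mathfrak X$-maximal subgroups exactly when its own $\mathfrak X$-maximal subgroups are conjugate. They also listed the possible composition factors of $N$. Guo and Revin [GR] showed that this condition is necessary in each individual extension. It holds for all $N$ only if $\mathfrak X$ consists of the trivial groups, of the $p$-groups, or of all groups [Re]. Hall subgroups behave better, and those of odd order are conjugate by Gross's theorem [Gro], but they often fail to exist [VR2].

We show that positive results for *all* finite groups appear when maximality by inclusion is replaced with maximality of order.

**Definition.** Let $m(G)=m_\pi(G)$ be the greatest order of a π-subgroup of $G$. The π-subgroups of this order are called *largest*, and $\mathcal L(G)$ is the set of them.

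Largest π-subgroups always exist, and they are the π-Hall subgroups whenever $G$ has one.

**Theorem 1** (mod CFSG). *For primes $p<q$, the following statements are equivalent:*

1. *in every finite group, the largest $\{p,q\}$-subgroups are conjugate;*
2. *$q>2p+1$, $(p,q)\ne(3,13)$, and if $p=2$ then $q$ is neither a Fermat nor a Mersenne prime.*

The question from which [GRV] starts takes the following form for largest subgroups.

$(*)$ *If $N\trianglelefteq G$ and $H\in\mathcal L(G)$, is it true that $H\cap N\in\mathcal L(N)$ and $HN/N\in\mathcal L(G/N)$?*

**Theorem 2** (mod CFSG). *For a set π of odd primes, the following statements are equivalent:*

1. *the answer to $(*)$ is affirmative in every finite group;*
2. *for every $G$, the number $m(G)$ is the product of the numbers $m(S)$ over the composition factors $S$ of $G$;*
3. *$\{3,13\}\not\subseteq\pi$.*

**Corollary** (mod CFSG). *Let $\pi=\{p,q\}$ be as in Theorem 1(2), let $H\in\mathcal L(G)$, and let $N\trianglelefteq G$. Then $H\cap N\in\mathcal L(N)$, $HN/N\in\mathcal L(G/N)$, $G=N\,N_G(H\cap N)$, and $H$ is pronormal in $G$.*

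For its pairs of odd primes, Theorem 1 removes the existence hypothesis from Gross's theorem. Abelian and nilpotent subgroups of maximal order have been studied before; see [Ar, Vd]. Fermat and Mersenne primes also give exceptions in Burnside's second $p^aq^b$-theorem [Bu].

### 1.2. The strategy

Both theorems reduce to simple groups by the Frattini and Schur–Zassenhaus arguments used by Wielandt. The main step shows that a largest π-subgroup of a group of Lie type lies in a Borel subgroup or normalizes a maximal torus. Results of this kind for Hall subgroups of odd order go back to Gross and to Vdovin and Revin [VR1].

Theorem 2 follows from this step. For Theorem 1 we compare the normalizers of different tori. An unwanted torus is excluded by bounding its contribution by a geometric mean of two others. The tables in the Appendix are derived from published lists.

### 1.3. Remarks and open problems

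$1^\circ$ Conjugacy can fail for three primes even when it holds for each pair of them; see Section 5. *For which sets π are the largest π-subgroups conjugate in every finite group?*

$2^\circ$ Our results settle $(*)$ for all sets of odd primes and, with Lemma 2.6, for all pairs. *For which other sets containing 2 is the answer always affirmative?*

## 2. Preliminaries

### 2.1. Notation

We write $n_\pi$ for the π-part of $|n|$ and $\Phi_d$ for the cyclotomic polynomials. Group structures are written as in [At].

Let $\mu(G)$ be the product of the numbers $m(S)$ over the composition factors $S$ of $G$. We call $G$ *exact* if $m(G)=\mu(G)$.

We call π *admissible* if one of the following holds:

- **(A)** $2\notin\pi$ and $\{3,13\}\not\subseteq\pi$;
- **(B)** $\pi=\{2,q\}$, where $q$ is an odd prime that is neither Fermat nor Mersenne.

In both cases all π-groups are solvable. In case (B), $q\ge11$ and $q\nmid 2^i-1$ for $1\le i\le8$. The pairs in Theorem 1(2) are called *good*. They are admissible and have $q\ge11$.

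Throughout, $\mathbf G$ is a connected reductive group in characteristic $\ell$, with Weyl group $W$ and Steinberg endomorphism $F$. For simple $\mathbf G$, we denote the rank by $\rho$ and the field parameter by $\lambda$. For Suzuki and Ree groups, $\lambda$ is the square root of the field order. Standard facts can be found in [GLS, MT].

### 2.2. General properties

**Lemma 2.1.** *Let $N\trianglelefteq G$.*

1. *We have $m(G)\le m(N)m(G/N)$, with equality if and only if $(*)$ holds for $G$ and $N$. Hence $m(G)\le\mu(G)$. If $G$ is exact, then equality holds and $N$ and $G/N$ are exact.*
2. *If the members of $\mathcal L(N)$ are conjugate in $N$, then equality holds, and $H\mapsto HN/N$ induces a bijection between the conjugacy classes in $\mathcal L(G)$ and in $\mathcal L(G/N)$.*

*Proof.* Statement (1) follows from $|H|=|H\cap N|\,|HN/N|$.

For (2), take $D\in\mathcal L(N)$ and $K/N\in\mathcal L(G/N)$. The Frattini argument gives $K=N\,N_K(D)$, and $N_N(D)/D$ is a $\pi'$-group. By the Schur–Zassenhaus theorem, subgroups $H$ with $H\cap N=D$ and $HN=K$ exist and are conjugate. Together with (1), this proves (2). □

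By Hall's theorem, (2) applies to every solvable $N$.

**Lemma 2.2.** *Let $V$ be an elementary abelian $r$-subgroup of $\mathbf G$, where $r\neq\ell$.*

1. *$V$ normalizes a maximal torus, and lies in one if it is cyclic. The group $C_{\mathbf G}(V)^\circ$ is reductive, and its Lie algebra is the fixed subalgebra of $V$* [SS, MT].
2. *Suppose that $\mathbf G$ is simple and $V$ lies in no torus. Then $r=2$; or $\mathbf G$ has type $A$; or $r=3$ and $\mathbf G$ has type $F_4$, $E_6$, $E_7$ or $E_8$; or $r=5$ and $\mathbf G=E_8$* [St]. *In the last case, $V=C_{\mathbf G}(V)$ has order $5^3$ and $N_{\mathbf G}(V)/V=\mathrm{SL}(V)$* [Gri, CLSS].

We also use the Borel–Tits theorem [GLS, 3.1.3]. It assigns to each nontrivial $\ell$-subgroup $U$ of $\mathbf G^F$ a proper $F$-stable parabolic subgroup containing $N_{\mathbf G}(U)$, compatibly with automorphisms.

### 2.3. Symmetric groups

**Lemma 2.3.** *Let $\pi=\{p,q\}$ be good, and let $H\le \mathrm{Sym}_n$ be a π-subgroup of order divisible by $q$. Then $|H|<(n!/2)_p$. Hence the largest π-subgroups of symmetric and alternating groups are their Sylow $p$-subgroups.*

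*Proof.* Induction, applied to direct and wreath products, reduces the claim to primitive $H$. Then $H\le\mathrm{AGL}_d(r)$, where $n=r^d$ and $r\in\pi$. In particular, $|H|<r^{d(d+1)}$.

Let $n=q$, so that $|H|\le q(q-1)_p$. For $p=2$ we have $q(q-1)<(q!/2)_2$. For odd $p$, put $j=[q/p]\ge2$.

- If $p\nmid q-1$, then $|H|=q<(j+1)p\le p^j$.
- Otherwise $q=jp+1$ with $j\ge4$ even, and $|H|\le (jp+1)jp/2<p^j$.

If $n=q^d$ with $d\ge2$, then $(n!/2)_p>q^{n/q}\ge q^{d(d+1)}$.

If $n=p^d$, then $q$ divides $|\mathrm{GL}_d(p)|$. So $d\ge3$, and $d\ge9$ when $p=2$. In both cases $p^{d(d+1)}\le(n!/2)_p$. □

### 2.4. Groups of Lie type

In Lemmas 2.4 and 2.5 we assume that

> π is admissible, $O^{\ell'}(\mathbf G^F)\le X\le\mathbf G^F$, every subgroup of $X$ is exact, and $A\in\mathcal L(X)$.

Let $\Gamma=\langle A,F\rangle$ act on $\mathbf G$. Suppose that $\mathbf K$ is a $\Gamma$-invariant semisimple subgroup with a simple component $\mathbf K_1$. Let $\overline{\mathbf K}$ be the adjoint group of $\mathbf K_1$, let $F_1$ be the least power of $F$ stabilizing $\mathbf K_1$, and put $Y=O^{\ell'}(\overline{\mathbf K}{}^{F_1})$.

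The $F$-fixed $\ell$-elements in the product of the $F$-conjugates of $\mathbf K_1$ generate a central extension $\hat Y$ of $Y$ with kernel of order prime to $\ell$. The group $\hat Y$ is subnormal in the exact group $A\,O^{\ell'}(\mathbf K^F)$. So the image $A_1$ of $A\cap\hat Y$ in $Y$ satisfies

$$A_1\in\mathcal L(Y),\qquad\text{and}\qquad O_\ell(A_1)=1\ \text{ if }\ O_\ell(A)=1. \tag{1}$$

**Lemma 2.4.** *If $O_\ell(A)=1$, then $A$ normalizes an $F$-stable maximal torus.*

*Proof.* Let $\mathbf T$ be maximal among the $\Gamma$-invariant tori, and suppose that it is not a maximal torus of $\mathbf G$. In the derived group of $C_{\mathbf G}(\mathbf T)$, choose a minimal nontrivial $\Gamma$-invariant connected reductive subgroup $\mathbf K$. It contains no nontrivial $\Gamma$-invariant torus. Hence it is semisimple, and $\Gamma$ is transitive on its components. We use the notation of (1).

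Suppose that $A_1=1$. Then $O^{\ell'}(\mathbf K^F)$ induces a $\pi'$-group on $\mathbf K$. This group is transitive on the $F$-stable pairs consisting of a Borel subgroup of $\mathbf K$ and a maximal torus in it. By Glauberman's lemma on coprime action, $A$ fixes such a pair, a contradiction.

So $A_1\ne1$. The stabilizer $\Gamma_1$ of $\mathbf K_1$ induces a π-group on $A_1$, since $F$ is trivial on $\hat Y$. Let $V$ be a minimal nontrivial $\Gamma_1$-invariant subgroup of $A_1$. It is a normal elementary abelian $r$-subgroup of $A_1$ with $r\neq\ell$.

The group $C_{\overline{\mathbf K}}(V)$ is finite. Otherwise the $\Gamma$-conjugates of its identity component would give a smaller choice of $\mathbf K$. In particular, $V$ lies in no torus and is not cyclic.

*Case 1: $r$ is odd and $\overline{\mathbf K}=\mathrm{PGL}_n$.* The preimage of $V$ is irreducible. Hence $n=r^k$, $|V|=n^2$ and $A_1/V\le\mathrm{Sp}_{2k}(r)$. Moreover, $Y=\mathrm{PSL}_n^\varepsilon(\lambda)$ with $r\mid\lambda-\varepsilon$. Therefore
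$$|A_1|<r^{2k^2+3k},\qquad |Y|_r\ge r^{\,n-2+(n-1)/(r-1)}.$$
This contradicts (1) unless $n\in\{3,5,9\}$, and then $2\notin\pi$. For $n=5,9$, the first bound can be divided by $8^k$, which again gives a contradiction. For $n=3$, the group $\Gamma_1$ would induce an irreducible subgroup of odd order in $\mathrm{GL}_2(3)$, and there is none.

In the remaining cases $r\le5$, by Lemma 2.2. Take a minimal normal subgroup of the irreducible solvable group induced by $\Gamma_1$ on $V$. It is an $s$-group for an odd prime $s\in\pi\setminus\{r\}$. It has no nonzero fixed point on $V^*$. Since $s\nmid r-1$, it fixes no hyperplane of $V$.

Decompose the Lie algebra into weight spaces of $V$. The zero weight does not occur, so
$$\dim\overline{\mathbf K}=\sum_{|V:V_0|=r}\dim C_{\overline{\mathbf K}}(V_0).$$
The summands are constant on $\Gamma_1$-orbits. Consequently,

$$s\ \text{ divides }\ \dim\overline{\mathbf K}. \tag{2}$$

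*Case 2: $r=3$.* Recall that $V$ normalizes a maximal torus.

- For $F_4$ and $E_6$, (2) gives $s=13$, which is excluded.
- For $E_7$, the image of $V$ in the Weyl group fixes a nonzero vector of the odd-dimensional reflection module. So $V$ centralizes a nontrivial torus.
- For $E_8$, we get $s=31$ and hence $|V|\ge3^{30}$, whereas $|V|\le3^{8+5}$.

*Case 3: $r=5$ and $\overline{\mathbf K}=E_8$.* Here $s=31$. A subgroup of $\mathrm{SL}_3(5)$ normalized by an element of order 31 is the whole group or lies in $31{:}3$. Thus $|A_1|\le5^3\cdot93<5^6$.

Put $R=N_{\overline{\mathbf K}}(V)$. Since $F_1$ centralizes $V$, we have $g^{-1}F_1(g)\in V$ for all $g\in R$. So $|R:R^{F_1}|\le125$. The group $R^{F_1}/V$ is also normalized by an element of order 31, which forces $R^{F_1}=R$. Then $|Y|_5\ge5^6$, contrary to (1).

*Case 4: $r=2$.* Now $s=q$, and $V$ has rank at least 9. For exceptional types, (2) leaves $q=13$ in $F_4$ or $E_6$, and $q=19$ in $E_7$. The rank of $V$ is then at least 12 or 18, respectively. But $V$ normalizes a maximal torus, so its rank is at most $2\rho$, and less than $2\rho$ if the Weyl group does not contain $-1$.

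So $\overline{\mathbf K}$ is classical, and it is not $D_4$ by (2). Let $\hat V$ be the preimage of $V$ acting on the natural module, of dimension $n$. By minimality, the commutator form on $V$ is nondegenerate or zero.

Suppose that it is nondegenerate. Finiteness of the centralizer gives $n=2^k$, $|V|=n^2$ and $A_1/V\le\mathrm{Sp}_{2k}(2)$, with $k\ge5$. Then $|A_1|<2^{2k^2+3k}$, and $|A_1|\le2^{35}\cdot11$ for $k=5$. In all cases $|A_1|<2^{3n/2}\le|Y|_2$, contrary to (1).

Suppose that it is zero. Finiteness of the centralizer forces the group to be orthogonal and $\hat V$ to have $n$ distinct real weights. The weight spaces form an orthogonal frame over $\mathbb F_\lambda$, and $n\ge10$. The stabilizer $M$ of this frame in $Y$ contains $A_1$. Its composition factors are alternating or have order 2 or 3.

By Lemma 2.3, $A_1$ is a Sylow 2-subgroup of $M$. So $V\le Z(A_1)$ by minimality. At least five lines of the frame are isometric, so some element of $A_1$ fixes some but not all of the lines. Such an element does not centralize $V$. This is the final contradiction. □

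**Lemma 2.5.** *If $\ell\in\pi$, then $A$ lies in an $F$-stable Borel subgroup.*

*Proof.* We use induction on $\dim\mathbf G$, and may assume that $\mathbf G$ is not a torus. If $O_\ell(A)\ne1$, then $A$ lies in a proper $F$-stable parabolic subgroup $\mathbf P$. Its image is largest in the image of $X\cap\mathbf P$ modulo the unipotent radical, and induction applies.

Suppose that $O_\ell(A)=1$, and apply (1) to $\mathbf K=[\mathbf G,\mathbf G]$. By Lemma 2.4, $A_1$ normalizes an $F_1$-stable maximal torus of $\overline{\mathbf K}$. If $\ell=2$, then $q$ divides $|A_1|$.

Suppose that $\overline{\mathbf K}$ has rank 1, so that $\lambda>2$. The number $\lambda+1$ is not a π-number. In case (A) this is because it is even, and in case (B) because $q$ is neither Fermat nor Mersenne. It follows that $(2(\lambda\pm1))_\pi<\lambda(\lambda-1)_\pi$. So a Borel subgroup of $Y$ has a π-subgroup of order greater than $|A_1|$, contrary to (1).

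Suppose that $\overline{\mathbf K}$ has rank $\rho\ge2$, Weyl group $W_1$ and $N^+$ positive roots. Then
$$\lambda^{N^+}\le|A_1|\le(\lambda+1)^\rho\, m(W_1).$$
We have $m(W_1)\le|W_1|_{2'}$ in case (A), and $m(W_1)=|W_1|_2$ in case (B) by Lemma 2.3. These conditions leave only the following groups.

- $A_2(3)$ and ${}^2A_2(3)$ in case (A). Here $13\notin\pi$, so $|A_1|\le21<27$.
- ${}^2B_2(8)$, ${}^3D_4(2)$ and ${}^2F_4(2)$, with $\pi=\{2,13\}$. Here $O_2(A_1)=1$ gives $|A_1|\le52<|Y|_2$.

Each contradicts (1). □

**Lemma 2.6.** *In each of the following cases, no conjugacy class in $\mathcal L(S)$ is invariant under the graph automorphism τ:*

1. *$S=\mathrm P\Omega_8^+(3)$, $|\tau|=3$, $2\notin\pi$ and $\{3,13\}\subseteq\pi$;*
2. *$S=\mathrm{SL}_3(\lambda)$, $|\tau|=2$ and $\pi=\{2,q\}$, where $q=\lambda+1$ is a Fermat prime or $q=\lambda$ is a Mersenne prime.*

*Hence $\mathcal L(S)$ is not a single class, and $(*)$ fails in $S\langle\tau\rangle$.*

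*Proof.* Let $A\in\mathcal L(S)$. By the Borel–Tits theorem, it suffices to show that $O_\ell(A)\neq1$ and that $A$ lies in no proper parabolic subgroup of τ-invariant type.

(1) Here $|S|=2^{12}\cdot3^{12}\cdot5^2\cdot7\cdot13$. A parabolic subgroup of type $A_2$ contains $[3^9]{:}13{:}3$, so $|A|\ge3^{10}\cdot13>3^{12}$. The proper parabolic subgroups of τ-invariant type are $\{2,3\}$-groups, so they do not contain $A$. If $O_3(A)=1$, then $|F(A)|$ divides $5^2\cdot7\cdot13$ and $|A|_3\le27$, so $A$ is too small.

(2) Put $u=(\lambda-1)_\pi\le2$. The solvable subgroup $\lambda^2{:}\Gamma\mathrm L_1(\lambda^2)$ shows that $|A|\ge2\lambda^2(\lambda+1)u$. This exceeds $\lambda^3u^2$, the π-part of the order of a Borel subgroup.

Suppose that $O_\ell(A)=1$. In the Fermat case, $|F(A)|=q$ and $|A|\le\lambda(\lambda+1)$. In the Mersenne case, $F(A)$ lies in a semidihedral group of order $4(\lambda+1)$, and $|A|\le12(\lambda+1)$. Both bounds are too small. □

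## 3. Proof of Theorem 2

Statements (1) and (2) are equivalent by Lemma 2.1, and they imply (3) by Lemma 2.6.

Assume (3), and let $G$ be a non-exact group of least order. Let $N$ be a minimal normal subgroup. If the preimage of a member of $\mathcal L(G/N)$ were proper, it would contain a π-subgroup of order $\mu(G)$. Hence $G/N$ is a π-group.

Then $N$ is not a π-group. By the Schur–Zassenhaus theorem it is not a $\pi'$-group either. So $N\cong S^t$, where $S$ is a nonabelian simple factor of $N$ with $m(S)>1$. All subgroups of $S$ are exact.

It suffices to find $U<S$ with $m(U)=m(S)$ whose $S$-class is invariant under $N_G(S)$. Indeed, the product of conjugates of $U$, one in each factor of $N$, then has a normalizer $M<G$ with $G=MN$. Since $M$ is exact, $m(M)=m(S)^t|G/N|=\mu(G)$.

The image of $N_G(S)$ in $\mathrm{Out}(S)$ has odd order. So for alternating and sporadic groups and the Tits group, any $U\in\mathcal L(S)$ will do.

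Now let $S=O^{\ell'}(\mathbf G^F)$, with $\mathbf G$ simple and adjoint. If $\ell\in\pi$, we take for $U$ a Borel subgroup, by Lemma 2.5.

Let $\ell\notin\pi$. For an $F$-stable maximal torus $\mathbf T$, put
$$\nu(\mathbf T)=|\mathbf T^F|_\pi\; m\big(N_{\mathbf G}(\mathbf T)^F/\mathbf T^F\big).$$
Since $\mathbf G^F=\mathbf T^FS$, we have

$$m(N_S(\mathbf T))=\nu(\mathbf T)/|\mathbf G^F:S|_\pi. \tag{3}$$

Also $N_S(\mathbf T)<S$, because $S$ is simple and $|S|>|W|$. By Lemma 2.4, it remains to find an invariant class of tori on which ν is maximal.

Diagonal and field automorphisms fix every class of tori. So only triality in $D_4(\lambda)$ needs attention. The classes moved by triality have order polynomial $\Phi_1^2\Phi_2^2$ or $\Phi_1\Phi_2\Phi_4$, and their Weyl groups are 2-groups.

Let $x,y,z$ be the π-parts of $\Phi_1(\lambda),\Phi_2(\lambda),\Phi_4(\lambda)$. On the moved classes, ν equals $x^2y^2$ or $xyz$, which is at most $\max(x^4,y^4,z^2)$. The classes with polynomials $\Phi_1^4$, $\Phi_2^4$ and $\Phi_4^2$ are invariant. Hence the maximum of ν is attained on an invariant class. □

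## 4. Proof of Theorem 1

### 4.1. The implication (2) ⇒ (1): general remarks

Let $\pi=\{p,q\}$ be good. Let $S$ be a group of least order with nonconjugate $A,B\in\mathcal L(S)$. By Lemma 2.1, $S$ is nonabelian simple and all its subgroups are exact. Minimality and Sylow's theorem give the first two steps.

$(i)$ *No proper subgroup of $S$ contains conjugates of both $A$ and $B$.*

$(ii)$ *$q$ divides $|A|$. In particular, $|A|>|S|_p$.*

$(iii)$ *$A$ and $B$ are not both nilpotent.*

Suppose that $A=P\times Q$ and $B=P'\times Q'$. We may assume that $P$ and $P'$ lie in one Sylow $p$-subgroup. Put $D=P\cap P'$, so that $|S|_p\ge|P|^2/|D|$.

By $(i)$, applied to centralizers, $Q$ meets every conjugate of $Q'$ trivially. Hence $|C_S(D)|_q\ge|Q|^2$ and $|A|\ge|D||Q|^2$. Multiplying the two bounds gives $|S|_p|A|\ge|A|^2$, contrary to $(ii)$.

### 4.2. Alternating groups and groups of characteristic $\ell\in\pi$

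Lemmas 2.3 and 2.5 give the next step.

$(iv)$ *$S$ is neither alternating nor of Lie type in characteristic $\ell\in\pi$.*

### 4.3. Classical groups of characteristic $\ell\notin\pi$

Suppose that $S$ is classical. Let $I=I(V)$ be the full isometry group of the natural module: $\mathrm{GL}^\varepsilon_n(\lambda)$, $\mathrm{Sp}_n(\lambda)$ or $\mathrm O_n^\varepsilon(\lambda)$. Let $I^\circ$ be its intersection with the connected algebraic group. Put $\Omega=O^{\ell'}(I^\circ)$, so that $S=\Omega/Z(\Omega)$. Set $\kappa=1$ in the linear and unitary cases and $\kappa=2$ otherwise.

A *block of type* $(d,\eta)$ is a nondegenerate subspace $U$ of dimension $\kappa d$, together with a cyclic maximal torus of order $\lambda^d-\eta$ on it. In the linear case every subspace counts as nondegenerate. We have $\eta=\varepsilon^d$ if $\kappa=1$. Otherwise $\eta=\pm1$, and η is the type of $U$ in the orthogonal case. The normalizer of the algebraic torus in $I(U)$ is solvable, and the π-part of its order is
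$$c=(\lambda^d-\eta)_\pi(\kappa d)_\pi .$$

For an odd prime $r\neq\ell$, let $(d(r),\eta(r))$ be the type with least $d$ such that $r\mid\lambda^d-\eta$. We call blocks of this type *$r$-minimal*. Note that $d(r)<r$.

The prime $r$ divides $\lambda^d-\eta$ if and only if $(d,\eta)=(jd(r),\eta(r)^j)$ for some $j$. In that case $U$ is a sum of $j$ blocks that are $r$-minimal, and
$$(\lambda^d-\eta)_r=(\lambda^{d(r)}-\eta(r))_r\,j_r .$$
Put $b=(\lambda^{d(q)}-\eta(q))_q$.

By Lemma 2.4, $A$ normalizes a maximal torus. Let $\mathbf T$ be the corresponding torus for $I^\circ$, and take $\hat A\in\mathcal L(N_{I^\circ}(\mathbf T))$. As in (3), $|\hat A|=m(S)(|I^\circ|/|S|)_\pi$, so $\hat A\in\mathcal L(I^\circ)$. By the minimality of $S$, we may assume that $A$ is the image of $\hat A\cap\Omega$. Define $\hat B$ in the same way.

The torus $\mathbf T$ splits $V$ into blocks, and a line in the odd-dimensional orthogonal case. Let there be $n_i$ blocks $U_i$ of the $i$-th type, with torus normalizers $N_i$. Apart from the sign on the line, $N_I(\mathbf T)=\prod N_i\wr\mathrm{Sym}_{n_i}$.

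By Lemmas 2.1 and 2.3, $\hat A$ contains a Sylow $q$-subgroup of the base group and permutes the blocks as a $p$-group. Comparison with $\prod I(U_i)\wr\mathrm{Sym}_{n_i}$, using $|I:I^\circ|\le\kappa$, shows that every block $U$ of $\mathbf T$ satisfies

$$m(I(U))\le\kappa_\pi\, c. \tag{4}$$

$(v)$ *Suppose that a block of $\mathbf T$ has $q\mid c$ and is not $q$-minimal. Then either $p$ is odd and the block is $p$-minimal, or $p=2$, $\kappa=d(q)=1$ and $d=2$.*

First let $p$ be odd, and suppose that the block is not $p$-minimal. Put $a=(\lambda^{d(p)}-\eta(p))_p$, $u=d_\pi$ and $v=d(q)_\pi$. Wreath products give the following π-subgroups of $I(U)$.

- If $p\mid\lambda^d-\eta$, then $j=d/d(p)\ge2$ and $u=j_\pi$. There is a subgroup of order $M_p=a^ju$.
- If $q\mid\lambda^d-\eta$, then $k=d/d(q)\ge2$ and $u=vk_\pi$. There is a subgroup of order $M_q=b^kv^{k-1}u$.

If only $p$ divides $\lambda^d-\eta$, then $c=aj_pu<M_p$. If only $q$ does, then $c=bk_qu<M_q$.

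If both do, then $c=abu^2$. Since $a^{j-2}\ge j_\pi$ and $b^{k-2}v^{k-1}\ge k_\pi v$, we get $M_pM_q\ge c^2$. As $M_p\neq c$, one of $M_p,M_q$ exceeds $c$.

If neither does, then $q\mid d$ and $c\le d$. The space $U$ contains $t=[(d-1)/(p-1)]\ge2$ orthogonal $p$-minimal blocks, and $p^t>(t+1)(p-1)\ge d$.

Each of these cases contradicts (4).

Now let $p=2$. If $q\nmid\lambda^d-\eta$, then $U$ is a sum of $q$ blocks of type $(d/q,\eta)$. This gives $m(I(U))\ge(c/q)(q!)_2>2c$.

So $d=kd(q)$ with $k\ge2$. Put $t=k$ for odd $k$ and $t=k/2$ for even $k$. Split $U$ into $t$ blocks of type $(d/t,\eta)$, with parameter $c'$. Then $c'\ge q$ and $c=c't_\pi^2$. If $t\ge2$, we get $m(I(U))\ge (c')^tt_\pi>2c$.

Hence $k=2$. Write $c=2ac''$, where $c''$ is the parameter of a $q$-minimal block and $a=(\lambda^{d(q)}+\eta(q))_2$. Unless $\kappa=d(q)=1$, we have $|I(U)|_2\ge2\kappa^2a^2$. To see this, use two blocks of type $(d(q),-\eta(q))$ if $\kappa=2$, and two blocks of type $(2,1)$ if $\kappa=1$.

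Two $q$-minimal blocks give a π-subgroup of order $2(c'')^2$. This number differs from $|I(U)|_2$, and the product of the two is at least $(\kappa c)^2$. This contradicts (4), and $(v)$ is proved.

$(vi)$ *$S$ is not classical.*

By $(v)$, the Sylow $q$-subgroup $Q$ of $\hat A$ lies in $\mathbf T$ and is normal in $\hat A$. It is a direct product of cyclic groups of order $b$. Of these, $y$ act on $q$-minimal blocks, and $x$ act on blocks of the exceptional type in $(v)$. The latter have $d=kd(q)$ for a fixed $k\ge2$. The order of $\hat A$ determines $x+y$.

If the exceptional type exists, we claim that $V_0=C_V(Q)$ contains no $q$-minimal block. For $p=2$ this holds because $\hat A$ contains scalars of order $q$.

For odd $p$, the group induced by $\hat A$ on $V_0$ is a $p$-group in $\mathcal L(I(V_0))$. A nontrivial Sylow $p$-subgroup of $I(V_0)$ normalizes a product of tori of $p$-minimal blocks [We]. Here that product has order divisible by $q$, so such a Sylow subgroup is not largest. Thus $m(I(V_0))=1$, which proves the claim.

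By Witt's theorem, $kx+y$ is then the greatest number of orthogonal $q$-minimal blocks in $V$. So in all cases $x$ and $y$ are the same for $\hat A$ and $\hat B$. Hence their Sylow $q$-subgroups are conjugate in $I$.

They are even conjugate under Ω, because $I=N_I(Q)\Omega$. Indeed, $\mathbf T^F$ covers $I^\circ/\Omega$. In the orthogonal case, a minimal block has $\eta=-1$ or $d$ odd, so its torus normalizer is not contained in $I^\circ$.

Thus conjugates of $A$ and $B$ lie in the image of $N_\Omega(Q)$. This image is proper, since $Q$ is not central by $(ii)$. This contradicts $(i)$.

### 4.4. Exceptional groups of characteristic $\ell\notin\pi$

Suppose that $S$ is exceptional. By Lemma 2.4, $A$ normalizes a maximal torus $\mathbf T$. Since $q\nmid|W|$, the Sylow $q$-subgroup $Q$ of $A$ lies in $\mathbf T$ and is normal in $A$. The same holds for $B$. By $(i)$, the Sylow $q$-subgroups of $A$ and $B$ are not conjugate.

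$(vii)$ *$S$ is not a Suzuki or Ree group.*

In ${}^2B_2$ and ${}^2G_2$, the Sylow $q$-subgroups are cyclic. In ${}^2F_4$, we may assume by $(iii)$ that $A\not\le\mathbf T$. Then $p=3$ divides $|N_S(\mathbf T):\mathbf T^F|$. By the list in [Sh], such a torus contains a Sylow $q$-subgroup of $S$ whenever $q$ divides its order. This proves $(vii)$.

In the remaining groups, the classes of tori correspond to the $W$-classes in a coset $W\tau$. If $\mathbf T$ corresponds to $w$, with characteristic polynomial $\chi_w$, then
$$\nu(\mathbf T)=\nu(w)=\chi_w(\lambda)_\pi\,|C_W(w)|_p .$$
By (3) and $(i)$, the groups $A$ and $B$ give nonconjugate elements $w,w'$ that both maximize ν.

Let $e$ be the order of λ modulo $q$, and put $b=\Phi_e(\lambda)_q$. Then $|Q|=b^k$, where $k$ is the multiplicity of $\Phi_e$ in both $\chi_w$ and $\chi_{w'}$. Let $K$ be the greatest such multiplicity on $W\tau$. Since $Q$ is neither trivial nor Sylow, $0<k<K$.

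$(viii)$ *None of the following holds: $S$ has type ${}^3D_4$ and $e\in\{3,6\}$; $S$ has type $F_4$, $E_6$, ${}^2E_6$ or $E_7$ and $e=4$; $S$ has type $E_8$ and $e\in\{5,10\}$.*

In these cases $K=2$ and $k=1$. The relative Weyl group of a Sylow $\Phi_e$-torus is the complex reflection group $G_4$, $G_8$ or $G_{16}$, respectively [BMM]. The $\Phi_e$-part of $\mathbf T$ is also the $\Phi_e$-part of the center of a Levi subgroup, so it corresponds to a reflecting line [LS]. Each of the three groups is transitive on its reflecting lines. Hence $Q$ is unique up to conjugacy, a contradiction.

Put $M_0=|\mathbf G^F|_p$, and let $M_K$ be a value of ν on an element of multiplicity $K$. Then $\nu(w)>M_0$ and $\nu(w)\ge M_K$. Therefore

$$\nu(w)>M_0^{\,1-k/K}M_K^{\,k/K}. \tag{5}$$

The rest of the argument concerns only the function ν. It is unchanged if $(\lambda,w)$ is replaced with $(-\lambda,-w)$, which interchanges $E_6$ and ${}^2E_6$. We therefore allow negative λ.

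$(ix)$ *$p\le3$.*

Let $p\ge5$. By $(iii)$, we may assume that a $p$-element of $C_W(w)$ acts nontrivially on $Q$. It then acts nontrivially on the $k$-dimensional $\zeta_e$-eigenspace of $w$ over $\mathbb Q(\zeta_e)$. By $(viii)$, $p\nmid e$, so $k\ge p-1\ge4$. Hence $K\ge5$ and $e\le2$. After a change of sign, $e=1$, $W\tau=W=W(E_\rho)$ and $K=\rho$.

If $\rho=6$, then $w$ lies in the centralizer of an element of order 5, which is cyclic of order 10. As $k\ge4$, the element $w$ is a reflection. So is $w'$, and they are conjugate, a contradiction.

Let $\rho\ge7$. Let $e'$ be the order of λ modulo $p$, and put $a=\Phi_{e'}(\lambda)_p$. If $e'=1$ or $p\nmid\chi_w(\lambda)$, then $\nu(w)<\nu(1)$.

If $e'=2$, then $\nu(w)\le a^{\rho-k}b^k|W|_p$. Here $M_0=a^\rho|W|_p$ and $\nu(1)=b^\rho|W|_p$, contrary to (5).

So $e'\ge3$, and $W$ has an element of order $pe'$. By [Ca], this forces $(\rho,p,e')=(8,5,4)$ and $|C_W(w)|_5=5$. Then $\nu(w)\le5a^{(8-k)/2}b^k$, while $M_0=5a^4$ and $\nu(1)=25b^8$. This again contradicts (5).

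$(x)$ *$S$ is not exceptional.*

Choose the sign of λ so that $\lambda\equiv1\pmod 4$ if $p=2$, and $\lambda\equiv1\pmod3$ if $p=3$. Put $a=(\lambda-1)_p$. The normalizer of a maximally split torus contains a Sylow $p$-subgroup. So $e=1$ would give a Hall subgroup and $k=K$. The remaining cases with $K\ge2$ are those in Tables 1 and 2, and ${}^2E_6$ with $e=2$.

In Table 1, some $w_e\in W$ has characteristic polynomial $\Phi_e^K\Phi_1^{\rho-K\varphi(e)}$. Put $\beta=\Phi_e(\lambda)_\pi$. Then
$$\nu(w)\le\beta^ka^{\rho-k\varphi(e)}|C_W(w)|_p,\qquad M_0=a^\rho|W|_p,\qquad \nu(w_e)=\beta^Ka^{\rho-K\varphi(e)}|C_W(w_e)|_p .$$
The table shows that $|C_W(w)|_p\le|W|_p^{1/K}|C_W(w_e)|_p^{1-1/K}$. Since $k\le K-1$, this contradicts (5).

In Table 2, each inner entry of a sequence is at most the corresponding weighted geometric mean of its first and last entries. This also contradicts (5).

Finally, consider ${}^2E_6$ with $e=2$. The class with polynomial $\Phi_1^4\Phi_2^2$ has $\nu=b^2M_0$, so $k\ge2$. By [Ca], no other class of multiplicity 2 attains this value. Hence $2<k<6$.

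- For $p=2$, we have $\nu(w)/b^k\le2^{7+k}a^{6-k}$, and this bound is attained at multiplicities 2 and 6.
- For $p=3$, we have $\nu(w)/b^k\le9a^{6-k}$. The values $9a^4$ and $81$ are attained at multiplicities 2 and 6.

So $\nu(w)$ is at most a weighted geometric mean of two strictly smaller values of ν, which is impossible.

### 4.5. Sporadic groups and the Tits group

$(xi)$ *$S$ is neither sporadic nor the Tits group.*

Let $Q$ be a Sylow $q$-subgroup of $A$, and let $e$ be the order of $p$ modulo $q$. By $(i)$, after interchanging $A$ and $B$ if necessary, $A$ does not contain a Sylow $q$-subgroup of $S$ as a normal subgroup. We claim that a maximal subgroup $M\ge A$ satisfies

$$q\mid|M|,\qquad |S:M|_p<|M|_q,\qquad |M|_p\ge p^e. \tag{6}$$

The first two conditions follow from $(ii)$. If $|S|_q=q$, then $F(A)=O_p(A)$, and $Q$ acts faithfully on it. This gives the third.

If $q^2$ divides $|S|$, then $S$ is $J_4$ or the Monster. For $J_4$ and $\pi=\{3,11\}$, we have $|A|\ge3\cdot11^3>3^3\cdot11^2$. So $Q$ is Sylow in $S$ and normal in $A$, which was excluded. In the other cases, the lists of maximal subgroups show that the second condition implies the third.

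We now go through these lists [At, Wil, DLP] in increasing order of $S$, using $m(M)\le\mu(M)$. The values of $m$ on composition factors come from Lemmas 2.3 and 2.5 and from the smaller sporadic groups. For $U_5(2)$ and $U_6(2)$ with $\pi=\{3,11\}$, Section 4.3 provides a largest subgroup with normal Sylow 11-subgroup, and this must be a Sylow 3-subgroup.

Let $p=2$. For $M$ satisfying (6), each composition factor of order divisible by $q$ is of Lie type over $\mathbb F_2$ or $\mathbb F_4$, or is one of
$$M_{22},\ M_{23},\ M_{24},\ HS,\ Co_1,\ Co_2,\ Fi_{22},\ Fi_{23},\ \mathbb B,\ {}^2F_4(2)'.$$
In each listed group $X$, the π-part of the order of a Sylow $q$-normalizer is less than $|X|_2$. By induction and Lemma 2.5, $m(M)=|M|_2$. This contradicts $(ii)$.

Let $p$ be odd. The subgroups satisfying (6) are in Table 3. The inequality $m(M)>|S|_p$ holds only for the starred entries, all with $\pi=\{3,11\}$.

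For $Co_3$, $Suz$ and $Ly$, we get $|A|=|B|=3^5\cdot11$. As $|N_S(Q)|_3\le3$, the group $B$ has no normal Sylow 11-subgroup either. So both groups lie in conjugates of the starred subgroup.

In the Monster, the second starred subgroup normalizes a $3B$-pure group $3^2$. A $\{3,11\}$-subgroup of it centralizes a nontrivial element of this $3^2$. So both $A$ and $B$ lie in conjugates of the first starred subgroup, which is the normalizer of a $3B$-subgroup.

In all cases this contradicts $(i)$. By the classification, steps $(iv)$, $(vi)$, $(x)$ and $(xi)$ prove (2) ⇒ (1).

### 4.6. The implication (1) ⇒ (2)

Lemma 2.6 excludes $\{3,13\}$ and the pairs $\{2,q\}$ with $q$ Fermat or Mersenne. The latter include $\{2,3\}$ and $\{2,5\}$. It remains to consider odd $p<q\le2p+1$.

Put $f=q(q-1)_p$ and $g(n)=m(\mathrm{Sym}_n)$. A largest π-subgroup of $\mathrm{Sym}_n$ is a direct product of iterated wreath products of primitive groups, each largest in its own degree. There is no primitive π-group of degree $p^2$. One of degree $q^2$ has order less than $q^6\le f^{q+1}$, so it is not largest. Collecting the minimal blocks of sizes $p$ and $q$, we obtain

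$$g(n)=\max_{px+qy\le n}\ p^xf^y\,g(x)g(y)\qquad\text{for }p\le n<p^3. \tag{7}$$

We give degrees in which the maximum is attained for two values of $y$. In each case the corresponding subgroups have different orbit lengths, so they are not conjugate. For given $y$, we take $x$ as large as possible.

*Case $q<2p$.* Here $f=q$. Take $n=pq+q-p$. The pairs $(x,y)=(q,0)$ and $(q-1,1)$ both give $p^qq$. For $y\ge2$, we have $x\le q-1-(y-1)q/p$ and $g(x)g(y)\le p$. Since $q<p^{q/p}$, the resulting value is smaller.

*Cases $(3,7)$ and $(5,11)$.* Take $n=25$ and $n=61$, respectively. The values in (7) for $y=0,1,2,\dots$ are
$$3^9\cdot7,\quad 3^9\cdot7,\quad 3^6\cdot7^2,\quad 3^5\cdot7^3$$
and
$$5^{13}\cdot11,\quad 5^{13}\cdot11,\quad 5^{10}\cdot11^2,\quad 5^9\cdot11^3,\quad 5^7\cdot11^4,\quad 5^7\cdot11^5 .$$
In each list the first two values are the greatest.

*Case $q=2p+1$, $p\ge11$.* Here $f=pq$. Take $n=3pq+p-1$ and write $y=3p-z$. Then $x=2z+\lceil z/p\rceil<p^2$. Since $g(3p)=p^3$ and $g(3p-1)=f$, both $z=0$ and $z=1$ give $f^{3p}p^3$.

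Let $z\ge2$, and put $\theta=q/p>2$ and $c=[x/p]$. For $N<p^2$, formula (7) gives $g(N)\le p^{[N/p]}\theta^{[N/q]}$. So the value for $z$ is at most
$$f^{3p}p^3\cdot p^c\,\theta^{[c/2]+1-z}.$$
As $p<\theta^{(p-3)/2}$, it suffices to check that $z\ge c(p-3)/2+[c/2]+1$. This is clear for $c=0$. It follows from $z\ge(p-1)/2$ for $c=1$, from $z\ge p$ for $c=2$, and from $z\ge(cp-3)/2$ for $c\ge3$.

Theorem 1 is proved. □

## 5. Proof of the Corollary and an example

The first two assertions of the Corollary follow from Theorem 1 and Lemma 2.1(2). The third is the Frattini argument. Finally, $H$ and $H^g$ are largest in $\langle H,H^g\rangle$, so they are conjugate there. □

We now justify Remark $1^\circ$. Let $(e_1,e_2,e_3)=(6,10,15)$. Choose primes $r_i\equiv1\pmod{e_i}$ with $r_1>31$ and $r_{i+1}>2r_i+1$, and put $\pi=\{r_1,r_2,r_3\}$. Choose positive integers $\alpha_i$ so that the three numbers $\alpha_i\log r_i/e_i$ differ by less than one percent. By Dirichlet's theorem, there is a prime λ of order $e_i$ modulo $r_i$ with $(\lambda^{e_i}-1)_{r_i}=r_i^{\alpha_i}$ for each $i$.

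By Theorem 2 and Lemma 2.4, the largest π-subgroups of $\mathrm{GL}_{31}(\lambda)$ lie in maximal tori, which correspond to partitions of 31. Up to a common factor and the one percent error, a part $d$ contributes $\sum_{e_i\mid d}e_i$ to the logarithm of the π-part.

The total is 31 for the partitions $(30,1)$ and $(15,10,6)$, and at most 30 for all others. These two tori have Hall π-subgroups of the same order $\prod r_i^{\alpha_i}$. Only the first fixes a nonzero vector, so they are not conjugate.

## Appendix

Tables 1 and 2 are derived from the characteristic polynomials and centralizer orders in [Ca], and in [DM] for ${}^3D_4$.

**Table 1.** The last two columns are upper bounds for $|C_W(w)|_2$ and $|C_W(w)|_3$ when $0<k<K$.

| Type | $e$ | $K$ | $\lvert C_W(w_e)\rvert$ | $p=2$ | $p=3$ |
|---|---|---|---|---|---|
| $G_2,F_4,E_7,E_8$ | 2 | $\rho$ | $\lvert W\rvert$ | $\lvert W\rvert_2$ | $\lvert W\rvert_3$ |
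| $E_6$ | 2 | 4 | $2^7\cdot3^2$ | $2^7$ | $3^2$ |
| $F_4$ | 3, 6 | 2 | $2^3\cdot3^2$ | $2^3$ | $3^2$ |
| $E_6$ | 3 | 3 | $2^3\cdot3^4$ | $2^3$ | $3^4$ |
| $E_7$ | 3 | 3 | $2^4\cdot3^4$ | $2^5$ | $3^4$ |
| $E_8$ | 3, 6 | 4 | $2^7\cdot3^5\cdot5$ | $2^8$ | $3^5$ |
| $E_8$ | 4 | 4 | $2^{10}\cdot3^2\cdot5$ | $2^{11}$ | $3^2$ |
| $E_8$ | 8 | 2 | $2^6\cdot3$ | $2^{10}$ | $3^2$ |
| $E_8$ | 12 | 2 | $2^5\cdot3^2$ | $2^8$ | $3^2$ |

**Table 2.** Each sequence is indexed by $k=0,\dots,K$. The first entry is $M_0$, the last is $M_K/b^K$, and the inner entries are upper bounds for $\nu(w)/b^k$. Here $a\ge4$ for $p=2$ and $a\ge3$ for $p=3$.

| Type | $e$ | $p=2$ | $p=3$ |
|---|---|---|---|
| ${}^3D_4$ | 2 | $4a^2,\ 8a,\ 16$ | $9a^2,\ 3a,\ 3$ |
| $E_6$ | 6 | $2^7a^6,\ 16a^2,\ 8$ | $81a^6,\ 9a^2,\ 27$ |
| ${}^2E_6$ | 3 | $2^9a^4,\ 16a^2,\ 8$ | $9a^4,\ 27a^2,\ 81$ |
| ${}^2E_6$ | 6 | $2^9a^4,\ 32a^2,\ 8a,\ 8$ | $9a^4,\ 27a^2,\ 9a,\ 81$ |
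| $E_7$ | 6 | $2^{10}a^7,\ 64a^4,\ 64a^2,\ 32$ | $81a^7,\ 81a^4,\ 81a^2,\ 81$ |

**Table 3.** Maximal subgroups satisfying (6) for good pairs of odd primes.

| $p,q$ | $S$ | $\lvert S\rvert_p$ | $M$, with $m(M)$ in brackets |
|---|---|---|---|
| 3, 11 | $Co_2$ | $3^6$ | $U_6(2){:}2$ $[3^6]$; $McL$ $[3^6]$ |
| | $HN$ | $3^6$ | $A_{12}$ $[3^5]$ |
| | $Co_3$ | $3^7$ | $McL{:}2$ $[3^6]$; ${}^\star\,3^5{:}(2\times M_{11})$ $[3^5\cdot11]$ |
| | $Suz$ | $3^7$ | $U_5(2)$ $[3^5]$; ${}^\star\,3^5{:}M_{11}$ $[3^5\cdot11]$ |
| | $Ly$ | $3^7$ | $3.McL{:}2$ $[3^7]$; ${}^\star\,3^5{:}(2\times M_{11})$ $[3^5\cdot11]$ |
| | $Co_1$ | $3^9$ | $3.Suz{:}2$ $[3^6\cdot11]$; $Co_3$ $[3^5\cdot11]$; $U_6(2){:}S_3$ $[3^7]$; $3^6{:}2M_{12}$ $[3^9]$ |
| | $Fi_{24}'$ | $3^{16}$ | $3^{1+10}{:}U_5(2){:}2$ $[3^{16}]$ |
| | $\mathbb B$ | $3^{13}$ | $Fi_{23}$ $[3^{13}]$ |
| | $\mathbb M$ | $3^{20}$ | ${}^\star\,3^{1+12}.2Suz{:}2$ $[3^{18}\cdot11]$; ${}^\star\,3^{2+5+10}.(M_{11}\times2S_4)$ $[3^{18}\cdot11]$ |
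| 3, 23 | $\mathbb B$ | $3^{13}$ | $Fi_{23}$ $[3^{13}]$ |
| 3, 41 | $\mathbb M$ | $3^{20}$ | $3^8.O_8^-(3).2$ $[3^{20}]$ |
| 5, 31 | $Ly$ | $5^6$ | $G_2(5)$ $[5^6]$; $5^3.L_3(5)$ $[5^6]$ |
| | $\mathbb B$ | $5^6$ | $5^3.L_3(5)$ $[5^6]$ |
| | $\mathbb M$ | $5^9$ | $5^{3+3}.(2\times L_3(5))$ $[5^9]$ |
| 7, 19 | $O'N$ | $7^3$ | $L_3(7){:}2$ $[7^3]$ |
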